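# A short proof of the Stanton–Theriault loop space decomposition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Stanton and Theriault determined the homotopy fibre of a retraction of an $(m-1)$-connected Poincaré duality complex $M$ onto $S^m$, when $M$ with its top cell removed is a co-$H$-space. This gives a product decomposition of $\Omega M$. We prove their theorem in full, integrally and with arbitrary torsion. The action of $\Omega S^m$ on the fibre gives a map, and a single Wang sequence shows that this map is a homotopy equivalence.

## 1. The theorem

Spaces are well-pointed and of CW homotopy type; this includes loop spaces and homotopy fibres [Mi]. Homology has integer coefficients, and $\iota$ denotes a generator of the top cohomology of a sphere.

Let $M=\overline M\cup e^n$ be an $(m-1)$-connected $n$-dimensional Poincaré duality complex, where $2\le m<n$ and $\overline M$ is the $(n-1)$-skeleton. Assume that $\overline M$ is a co-$H$-space and that there are maps
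$$S^m\xrightarrow{\ s\ }M\xrightarrow{\ h\ }S^m,\qquad hs\simeq 1 .$$
Deform $s$ into $\overline M$ and let $a\colon\overline M\to A$ be its homotopy cofibre. Put
$$k=n-m,\qquad x=h^*\iota\in H^m(M).$$

The top cell is a cellular cycle, so $\overline M$ and $M$ have the same homology and cohomology below degree $n$. Since $s$ has a left homotopy inverse, $a^*$ identifies $H^k(A)$ with the kernel of $s^*$ on $H^k(M)$. Call $y\in H^k(A)$ *dual to $x$* if
$$\langle x\cup y,[M]\rangle=\pm1 .$$
For such a class, evaluation $y\colon H_k(A)\to\mathbb Z$ is onto, because it sends $a_*(x\cap[M])$ to $\pm1$.

**Theorem** (Stanton–Theriault [ST, Theorem 1.1]).

**(a)** *There is a class $y$ dual to $x$. For each such $y$ there is a homotopy cofibration*
$$B\xrightarrow{\ b\ }A\xrightarrow{\ p\ }S^{k},\qquad p^*\iota=y .$$

**(b)** *For any such cofibration there is a homotopy fibration*
$$A\vee(B\wedge\Omega S^m)\longrightarrow M\xrightarrow{\ h\ }S^m,$$
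*and it splits after looping:*
$$\Omega M\simeq\Omega S^m\times\Omega\bigl(A\vee(B\wedge\Omega S^m)\bigr).$$

Part (a) supplies the space $B$. The substance of the theorem is part (b).

## 2. Previous work and what is new

The theorem unifies earlier decompositions, including those of Beben–Theriault [BT1, BT2] and Basu [Ba]. Later, Huang [Hu] proved a related decomposition over $S^m\times S^{n-m}$. Its integral form assumes that both spheres split off the skeleton and imposes a Whitehead product condition on the attaching map. Further results on top cell attachments and $6$-dimensional complexes are in [BCHST].

The only proof of the full theorem that I know is the original one [ST, §2]. Write $\overline F$ and $F$ for the homotopy fibres of $h|_{\overline M}$ and $h$. That proof has four stages.

1. It identifies $\overline F$ by Ganea's theorem.
2. It imports a cofibration $S^{n-1}\rtimes\Omega S^m\to\overline F\to F$ due to Beben and Theriault [BT2].
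3. It imports Theriault's theorem that this cofibration splits, together with the particular left inverse constructed in its proof. This is the work of [T, §§3–5], which uses homotopy coactions and repeated applications of Mather's cube lemma.
4. It reconciles that left inverse with the comultiplication of $\overline M$ [ST, Lemmas 2.6–2.9], and then identifies the cofibre.

**What is new is the proof, which uses none of these four stages.** It never examines $\overline F$ or the attaching map of the top cell. The key observation is that the generator $t$ of $H_*(\Omega S^m)=\mathbb Z[t]$ acts on $\widetilde H_*(F)$ with infinite cyclic kernel, and that $y$ splits this kernel off. A few lines of algebra then determine the module $\widetilde H_*(F)$.

The tools are the Wang sequence, whose derivation is included, the Künneth, Hurewicz and Whitehead theorems, and minimal cell structures. Section 6 records two by-products: part (b) holds under weaker hypotheses, and the inertness theorem [ST, Theorem 1.2] follows without appeal to [T].

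The two elementary wedge splittings in Section 4 and the normalisation of $y$ in Section 5 also occur in [ST]; they are proved again here. Using the loop space action to build maps out of a half-smash is a standard device (see [BT2]). Homology calculations were used to identify fibres in special cases in [BT1, Ba].

## 3. The Wang sequence

This section is classical; see [Wa] and [Wh, Chapter VII]. It applies to any map $h\colon M\to S^m$ with $m\ge2$.

Write $\Omega=\Omega S^m$. The homotopy fibre $F$ consists of pairs $(w,\gamma)$, where $w\in M$ and $\gamma$ is a path from $h(w)$ to the basepoint. Let $i\colon F\to M$ be the projection. Concatenation of paths gives an action $F\times\Omega\to F$, so $H_*(F)$ is a right module over $H_*(\Omega)$.

**Wang sequence.** *We have $H_*(\Omega)=\mathbb Z[t]$ with $|t|=m-1$, and there is an exact sequence*
$$\cdots\xrightarrow{\ \partial\ }H_{q-m+1}(F)\xrightarrow{\ \cdot t\ }H_q(F)\xrightarrow{\ i_*\ }H_q(M)\xrightarrow{\ \partial\ }H_{q-m}(F)\xrightarrow{\ \cdot t\ }\cdots\tag{1}$$
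*For $c\in H_q(M)$ and $\eta\in H^{q-m}(M)$,*
$$\langle i^*\eta,\partial c\rangle=\pm\langle x\cup\eta,c\rangle .\tag{2}$$

*Derivation.* Let $E\simeq M$ be the space of pairs $(w,\gamma)$ with $\gamma(0)=h(w)$. Then $\pi(w,\gamma)=\gamma(1)$ is a fibration $E\to S^m$ with fibre $F$. Let $\chi\colon D^m\to S^m$ collapse the boundary. For $d\in D^m$, let $\gamma_d$ be the image under $\chi$ of the segment from a fixed boundary point to $d$. The map
$$\Phi\colon F\times(D^m,S^{m-1})\to(E,F),\qquad ((w,\gamma),d)\mapsto(w,\gamma*\gamma_d),$$
covers $\chi$ and is a homotopy equivalence on each fibre. Hence it is an isomorphism on relative homology: thicken the basepoint of $S^m$ to a disc and excise.

Thus $H_q(E,F)\cong H_{q-m}(F)$. Up to signs, the exact sequence of $(E,F)$ becomes (1), where $t$ is the class of the map $S^{m-1}\to\Omega$, $d\mapsto\gamma_d$. Taking $M$ to be a point gives $H_*(\Omega)=\mathbb Z[t]$.

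Finally, $\eta\cup x$ is the image of $\eta\cup\pi^*\iota\in H^q(E,F)$, which $\Phi$ pulls back to $i^*\eta\times\chi^*\iota$. The image of $c$ in $H_q(E,F)$ is $\Phi_*(\partial c\times[D^m])$ by the definition of $\partial$. Pairing these gives (2). ∎

## 4. Proof of (b)

Since $h$ has a right homotopy inverse, the fibre sequence of $h$ shows that $F$ is simply connected, that the connecting map $\Omega\to F$ is null homotopic, and that
$$\Omega s\cdot\Omega i\colon\ \Omega\times\Omega F\longrightarrow\Omega M$$
is a homotopy equivalence. It remains to prove that $F\simeq A\vee(B\wedge\Omega)$.

### The map

We use the following immediate consequence of Whitehead's theorem twice.

> Let $f\colon X\to Y$ and $g\colon X\to Z$ be maps of simply connected spaces such that $(f_*,g_*)\colon\widetilde H_*(X)\to\widetilde H_*(Y)\oplus\widetilde H_*(Z)$ is an isomorphism. If $X$ has a comultiplication $\sigma$, then $(f\vee g)\sigma\colon X\to Y\vee Z$ is a homotopy equivalence. It identifies $f$ and $g$, up to homotopy, with the pinch maps.

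Applied to $h|_{\overline M}$ and $a$, it gives $\overline M\simeq S^m\vee A$. So $A$, being a retract of $\overline M$, is a co-$H$-space, and
$$\widetilde H_*(M)=U\oplus\mathbb Z[S^m]\oplus\mathbb Z[M],\qquad U=\widetilde H_*(A).\tag{3}$$
Also $h$ is null homotopic on $A$, so $A\to M$ lifts to a map $\alpha\colon A\to F$.

The composite
$$A\times\Omega\xrightarrow{\ \alpha\times1\ }F\times\Omega\longrightarrow F$$
restricts on $*\times\Omega$ to the null homotopic connecting map. Up to homotopy, it therefore factors through
$$A\rtimes\Omega=(A\times\Omega)/(*\times\Omega)=A\wedge\Omega_+ .$$

This space is a simply connected co-$H$-space because $A$ is. Its reduced homology is $\bigoplus_{j\ge0}U\otimes t^j$ by the Künneth theorem. The projections to $A$ and to $A\wedge\Omega$ induce the projections onto the summands with $j=0$ and $j\ge1$, respectively. Hence they give an equivalence $A\rtimes\Omega\simeq A\vee(A\wedge\Omega)$. Define
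$$\varphi\colon\ A\vee(B\wedge\Omega)\xrightarrow{\ 1\vee(b\wedge1)\ }A\vee(A\wedge\Omega)\simeq A\rtimes\Omega\longrightarrow F .$$

Evaluation $y\colon U\to\mathbb Z$, taken to be zero outside degree $k$, is onto. So the exact sequence of $B\to A\to S^k$ identifies $\widetilde H_*(B)$ with
$$W=\ker(y\colon U\to\mathbb Z).$$
In particular $B$ is connected, so the source of $\varphi$ is simply connected. By construction, $\varphi$ induces
$$\varphi_*\colon\ U\oplus\bigoplus_{j\ge1}W\otimes t^j\longrightarrow\widetilde H_*(F),\qquad u\otimes t^j\longmapsto\alpha_*(u)\,t^j\quad(j\geq 0).\tag{4}$$

### The map is a homotopy equivalence

Put $V=\widetilde H_*(F)$. Since $i_*\alpha_*$ is the inclusion of $U$ in (3), we may regard $U$ as a subgroup of $V$ through $\alpha_*$. Let $K$ be the kernel of the evaluation map $i^*y\colon V\to\mathbb Z$. Then $K\cap U=W$.

We compute $\partial$ on the three summands of (3).

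- It vanishes on $U$, because $U$ lies in the image of $i_*$.
- The class $\partial[S^m]$ generates $H_0(F)$, by (2) with $\eta=1$.
- The class $z=\partial[M]$ satisfies $\langle i^*y,z\rangle=\pm1$, by (2) with $\eta=y$. So $z$ has infinite order and $V=K\oplus\mathbb Zz$.

Thus $\partial$ has kernel $U$ on $\widetilde H_*(M)$, and its image is $H_0(F)\oplus\mathbb Zz$. By exactness of (1), multiplication by $t$ kills $H_0(F)$ and has kernel $\mathbb Zz$ on $V$. Since $V=K\oplus\mathbb Zz$,
$$t\text{ is injective on }K,\qquad\text{and}\qquad Kt=H_*(F)\,t=\ker i_*\subseteq K.\tag{5}$$
Exactness also gives $i_*V=U$, and $\alpha_*$ is a section. Hence
$$V=U\oplus Kt.\tag{6}$$
Intersecting (6) with $K$, and using $Kt\subseteq K$, we get
$$K=W\oplus Kt.\tag{7}$$

As $t$ is injective on $K$, we may substitute (7) into (6) repeatedly:
$$V=U\oplus Wt\oplus\cdots\oplus Wt^{r-1}\oplus Kt^r\qquad(r\ge1).$$
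The last summand vanishes in degrees below $r(m-1)$. Therefore
$$V=U\oplus\bigoplus_{j\ge1}Wt^j .$$
Each $t^j$ is injective on $W\subseteq K$, by (5). This says exactly that (4) is an isomorphism. By Whitehead's theorem, $\varphi$ is a homotopy equivalence. ∎

## 5. Proof of (a)

Let $y\in H^k(M)$ be Poincaré dual to $s_*[S^m]$. Then
$$\langle x\cup y,[M]\rangle=\pm\langle x,s_*[S^m]\rangle=\pm1 .$$
In particular $y\ne0$, so $k\ge m\ge2$. If $k>m$, then $s^*y=0$. If $k=m$, subtract a multiple of $x$ from $y$ to arrange that $s^*y=0$. This leaves $x\cup y$ unchanged, since $x^2=h^*(\iota^2)=0$. Thus $y\in H^k(A)$ is dual to $x$.

Now let $y$ be any class dual to $x$. By duality and connectivity, $H_q(M)=0$ for $k<q<n$, and $H_k(M)\cong H^m(M)$ is free. Since $\widetilde H_*(A)$ is a summand of $\widetilde H_*(\overline M)$, it vanishes above degree $k$ and is free in degree $k$.

A simply connected complex with finitely generated homology has a *minimal cell structure* [Ha, Proposition 4C.1]. Given a cyclic decomposition of each $H_q$, this is a homotopy equivalent complex with one $q$-cell for each cyclic summand and one further $(q+1)$-cell for each finite cyclic summand. So we may assume that $A$ is a finite $k$-dimensional complex with one vertex and no $1$-cells.

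A cellular cocycle representing $y$ is a surjection from the chain group $C_k(A)$ to $\mathbb Z$. Choose a basis $c_0,\dots,c_r$ of $C_k(A)$ on which it takes the values $1,0,\dots,0$. By the relative Hurewicz theorem,
$$C_k(A)=H_k(A,A^{k-1})\cong\pi_k(A,A^{k-1}),$$
so each $c_j$ is represented by a map $(D^k,S^{k-1})\to(A,A^{k-1})$.

Attach $k$-cells to $A^{k-1}$ along the boundaries of these maps. The resulting simply connected complex $A'$ maps to $A$ by an isomorphism on cellular chains, hence by a homotopy equivalence. Let $B$ be $A'$ with the open cell $c_0$ removed. Then $A'/B=S^k$, and the quotient map pulls $\iota$ back to $y$. ∎

## 6. Two by-products

**Weaker hypotheses.** Poincaré duality and $(m-1)$-connectivity were needed only to produce $y$ and $B$. Section 4 proves (b), unchanged, for any simply connected complex $M=\overline M\cup e^n$ such that:

- $H_n(M)\cong\mathbb Z$ and the $(n-1)$-skeleton $\overline M$ is a co-$H$-space;
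- $S^m$ is a homotopy retract of $M$, where $2\le m<n$;
- a class $y$ and a cofibration as in (a) exist.

**Inertness** ([ST, Theorem 1.2]; proved in [T] without the co-$H$ hypothesis). *Under the hypotheses of the Theorem, $\Omega\overline M\to\Omega M$ has a right homotopy inverse.*

*Proof.* Both $s$ and $A\to M$ factor through $\overline M$. So the construction of $\varphi$ can be carried out with target $\overline F$, the homotopy fibre of $h|_{\overline M}$. The inclusion $\overline F\to F$ commutes with the action of $\Omega$. Hence the composite
$$A\vee(B\wedge\Omega)\to\overline F\to F$$
satisfies (4), and so is a homotopy equivalence by Section 4. Thus $\overline F\to F$ has a right homotopy inverse, and therefore so does
$$\Omega\overline M\simeq\Omega\times\Omega\overline F\longrightarrow\Omega\times\Omega F\simeq\Omega M.\qquad∎$$
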